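\documentclass[a4paper,abstract]{scrartcl}
\usepackage[scale=0.77]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Non-parametric inference on the reaction term in semi-linear SPDEs from snapshots}
\author{Claude}
\date{Autonomous unpublished manuscript}

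\begin{document}
\maketitle

\begin{abstract}
The reaction function of a semi-linear stochastic heat equation is estimated from $N$ spatial snapshots, recorded during a fixed time interval on a fine grid in a window of growing length $\gamma$. The system is out of equilibrium and its initial condition is unknown. For every H\"older regularity $\beta>1$ and every $N\ge1$, the minimax rate for the reaction function, normalised at one point, is shown to be
\[
\gamma^{-\beta/(2\beta+1)}\vee(N\gamma)^{-\beta/(2\beta+5)}.
\]
Thus a single snapshot allows consistent estimation, and the rate of continuous observation is attained if and only if $N\gtrsim\gamma^{4/(2\beta+1)}$. The estimator is explicit and uses no temporal increments. It exploits a small state-dependent correction to the variance of spatial third differences. Its bias is controlled by a short-distance expansion of the fixed-time law, and the lower bound follows from a time-shifted Girsanov transformation.
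\end{abstract}

\section{Introduction}

This work determines how accurately the reaction function $f$ in
\begin{equation}\label{eq:SPDE}
\mathrm dX_t=\partial_y^2X_t\dd t+f(X_t)\dd t+\mathrm dW_t,\qquad 0\le t\le T,\quad y\in\R,
\end{equation}
can be estimated if the solution is seen at finitely many times, possibly at a single one. The equation is driven by space-time white noise and $T$ is fixed. The data are $N$ \emph{snapshots}, taken at the times $t_i=iT/N$ on a spatial grid in $[0,\gamma]$, and $\gamma\to\infty$. There is no condition on $N$. After rescaling, a growing window corresponds to the small diffusivity regime of Gaudlitz \cite{G}, see Section \ref{sec:ext}.

\subsection{Statistical methodology and contributions}

\subsubsection*{Regression on temporal increments}
Existing estimators of $f$ regress a temporal increment of $X$, corrected for diffusion, on the current state. For continuous observations, Gaudlitz \cite{G} obtains the pointwise rate $\gamma^{-\beta/(2\beta+1)}$ under H\"older regularity $1\le\beta\le2$ and leaves the effect of discretisation open. Altmeyer and Gaudlitz \cite{AG} prove optimal posterior contraction and a Bernstein--von Mises theorem for smoother, compactly supported $f$, again from the whole path. Discrete data are treated by Gaudlitz and Rei\ss{} \cite{GR} for a scalar reaction intensity, and by Hildebrandt and Trabs \cite{HT} for non-parametric $f$ in a stationary regime with $T\to\infty$. In both works the time step tends to zero.

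If the snapshots are far apart, this regression is no longer available. For scalar ergodic diffusions, Gobet, Hoffmann and Rei\ss{} \cite{GHR} solve the corresponding low-frequency problem by means of the invariant density and the transition operator. For \eqref{eq:SPDE}, the equilibrium is an explicit Gibbs measure \cite{Fu}, but it is not reached at a fixed time $T$. Schlicke \cite{S} studies the identifiability of \emph{linear} systems from the covariance of a \emph{stationary} snapshot. We know of no earlier result on recovering a non-linear reaction function from snapshots of \eqref{eq:SPDE} out of equilibrium.

\subsubsection*{Regression on spatial increments}
The spatial quadratic variation of $X_t$ does not depend on $f$ \cite{PT}. The reaction term does appear at a higher order. For $H>0$ consider the third difference
\begin{equation}\label{eq:D}
D_H(t,y):=\frac{X_t(y+2H^2)-2X_t(y+H^2)+2X_t(y-H^2)-X_t(y-2H^2)}{H}.
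\end{equation}
Lemma \ref{lem:limit} shows that, weakly in $x$,
\begin{equation}\label{eq:key}
\E\big[D_H(t,y)^2\,\big|\,X_t(y)=x\big]=2+\tfrac23H^4f'(x)+o(H^4),\qquad H\to0 .
\end{equation}
The displayed terms depend neither on $t$ nor on the initial condition. Hence $f'$ is the regression function in a problem posed within one snapshot, and averaging in space makes this problem statistically solvable.

\subsubsection*{Statistical results}
Theorems \ref{thm:upper} and \ref{thm:lower} identify the minimax rate for $f(x_0)-f(x_*)$, where $x_*$ is a reference state, as
\begin{equation}\label{eq:rate}
\psi:=h_*^\beta,\qquad h_*:=\gamma^{-1/(2\beta+1)}\vee(N\gamma)^{-1/(2\beta+5)} .
\end{equation}
The bounds match without logarithmic factors, for all $\beta>1$ and uniformly in $N\ge1$, provided the spatial mesh is at most $h_*^2$. The rate has a simple interpretation. A change of $f$ on a state interval of length $h$ acts on cells of width $h^2$ and duration $h^4$. The snapshots meet only a fraction $1\wedge Nh^4$ of these cells, so the effective sample size is $\gamma h(1\wedge Nh^4)$. Passing from the whole path to one snapshot therefore costs exactly two degrees of ill-posedness.

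\subsection{Probabilistic challenges and contributions}

\subsubsection*{The bias out of equilibrium}
The remainder in \eqref{eq:key} depends on the entire past of the solution and cannot be computed from the data. Proposition \ref{prop:exp} shows that it can nevertheless be removed by Richardson extrapolation in $H$, with weights that depend only on $\beta$. When tested against smooth functions of $x$, the extrapolated regression function is accurate to order $H^{2\beta+1/2}$. This is more than twice the order $H^{\beta-1}$ suggested by the regularity of $f'$, and the gain is what allows us to integrate $f'$ at the optimal rate. The statement is in the spirit of Wilson's operator product expansion \cite{W}. Its proof is an induction which gains three orders with each use of It\^o's formula.

\subsubsection*{Density bounds and concentration}
The induction starts from the regularity of the marginal densities, weighted by increments. Lemma \ref{lem:dens} shows that they have more than $\beta+1$ bounded derivatives. We combine a one-dimensional shift of the noise, an elementary form of the argument in \cite{NQ}, with a modification of the drift on a short final time interval, as in \cite{FP,R}. The variance bounds adapt the idea of \cite{G} to exploit the averaging inside a martingale representation.

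\subsubsection*{Entropy of snapshots}
The Girsanov density of the path overstates the information in the snapshots. We replace the drift by one which has the same effect at the observation times but a much smaller $L^2$-norm. This is a quantitative variant of the time-shifted Girsanov method, see Mattingly, Romito and Su \cite{MRS}. The shift used here also averages the drift in time, which is needed for the sharp exponent.

\subsection{Outline}
Section \ref{sec:setting} fixes the model. Section \ref{sec:main} contains the estimator and the main results, and Section \ref{sec:tools} the bounds for bias and variance. Section \ref{sec:ext} treats small diffusivity on a bounded interval. The remaining proofs are in the appendix.

\section{Setting and Assumptions}\label{sec:setting}

Let $G_s(y)=(4\pi s)^{-1/2}e^{-y^2/(4s)}$ and $S_s\mu=G_s*\mu$, and let $\varphi_v$ be the $N(0,v)$-density, with $\varphi_0=\delta_0$. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$ and $[\,\cdot\,]_{1/2}$ for the $1/2$-H\"older seminorm. For a signed measure $\mu$ of mass zero put $|\mu|_*:=\inf_y\int|z-y|^{1/2}|\mu|(\mathrm dz)$, so that $|\ip u\mu|\le[u]_{1/2}|\mu|_*$. The class $\Sigma(\beta,L)$ consists of the functions whose derivatives of order $0,\dots,\lceil\beta\rceil-1$ are bounded by $L$, the last one being H\"older continuous with exponent $\beta-\lceil\beta\rceil+1$ and constant $L$.

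We fix a compact interval $I$ of states and a point $x_*\in I$, and set $h_0:=(T/4)^{1/4}$. Constants in $\lesssim$ depend on $\beta,L,T,I$, on fixed auxiliary functions and on fixed orders of moments or derivatives. They never depend on $f$, $X_0$, $\gamma$, $N$ or the mesh.

\begin{assumption}[Model]\label{ass:model}
We have $f\in\Sigma(\beta,L)$ with $\beta>1$. The initial condition is deterministic and continuous with $\|X_0\|_\infty\le L$, and $X$ is the mild solution of \eqref{eq:SPDE}.
\end{assumption}

\begin{assumption}[Sampling]\label{ass:samp}
We observe $X_{t_i}(y)$ for $t_i=iT/N$, $1\le i\le N$, and $y\in\varDelta\mathbb Z\cap[0,\gamma]$. The mesh satisfies $\varDelta\le h_*^2$ with $h_*$ from \eqref{eq:rate}.
\end{assumption}

\begin{remark}[On the consequences of Assumption \ref{ass:model}]\label{rmk:basic}~
\begin{enumerate}[(a)]
\item The drift is bounded, so the mild formulation gives, for $q<\infty$ and $T/4\le t\le T$,
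\[
\|X_t(y)\|_{L^q(\PP)}\lesssim1,\qquad \|X_t(y)-X_t(z)\|_{L^q(\PP)}\lesssim|y-z|^{1/2}.
\]
Moreover, $X$ is continuous in $L^q(\PP)$ as a function of $(t,y)$.
\item The Malliavin derivative solves the linearised equation \cite[Section 2.4]{N}, \cite[Lemma E.1]{G}. By Gronwall's inequality, $|\mathcal D_{v,z}X_t(y)|\le e^{LT}G_{t-v}(y-z)$.
\item The stochastic convolution at time $s$ has the covariance function
\begin{equation}\label{eq:Gamma}
\Gamma_s(b):=\int_0^sG_{2v}(b)\dd v=\tfrac14(|\cdot|*G_{2s})(b)-\tfrac14|b|,\qquad\Gamma_s(0)=\sqrt{s/(2\pi)} .
\end{equation}
We abbreviate $g_s:=g*\varphi_{\Gamma_s(0)}$.
\item Let $\Psi(u)=\Phi((\ip u{\mu_j})_j)$ with finitely many compactly supported signed measures $\mu_j$ and a smooth $\Phi$ whose derivatives grow at most polynomially. Let $(\mathcal N_j)_j$ be centred Gaussian with covariances $\iint\Gamma_s(z-z')\mu_i(\mathrm dz)\mu_j(\mathrm dz')$. For a constant $c$ put
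$\Psi_s(u):=\E\,\Phi((\ip{u+cs}{S_s\mu_j}+\mathcal N_j)_j)$.
It\^o's formula for the semi-martingales $v\mapsto\ip{X_v}{S_{t-v}\mu_j}$ yields
\begin{equation}\label{eq:Ito}
\Psi(X_t)=\Psi_s(X_{t-s})+\int_{t-s}^t\ip{\nabla\Psi_{t-v}(X_v)}{(f(X_v)-c)\dd v+\mathrm dW_v},\qquad0\le s\le t,
\end{equation}
because the second-order term cancels with the derivative of the Gaussian smoothing.
\end{enumerate}
\end{remark}

We use a Littlewood--Paley decomposition in the state variable. Throughout, $\omega,\omega'\in\{1,2,4,\dots\}$. Let $k_1$ be an even Schwartz function whose Fourier transform equals one on $[-1,1]$ and vanishes outside $[-2,2]$. For $\omega\ge2$ put $k_\omega:=\omega k_1(\omega\,\cdot)-\frac\omega2k_1(\frac\omega2\,\cdot)$. Let $\B_\omega$ be the space of $g\in L^1(\R)$ with spectrum in $[-2,2]$ if $\omega=1$, and in $\{\omega/2\le|\cdot|\le2\omega\}$ otherwise. Then $\|k_\omega*f\|_\infty\lesssim\omega^{-\beta}$, and Bernstein's inequalities \cite[Lemmas 2.1 and 2.4]{BCD} give for $g\in\B_\omega$
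\begin{equation}\label{eq:Bern}
\|g\|_\infty\lesssim\omega\|g\|_1,\qquad\|g^{(j)}\|_1\lesssim\omega^j\|g\|_1,\qquad\|g*\varphi_v\|_1\lesssim e^{-cv\omega^2}\|g\|_1 .
\end{equation}
The last bound requires $\omega\ge2$. In that case the second bound also holds for $j<0$, with $g^{(j)}$ the iterated primitive in $\B_\omega$.

\section{Estimator and statistical main results}\label{sec:main}

\subsection{Definition of the estimator}

Let $\Av$ denote the average over all $(t,y)$ with $t\in\{t_i:t_i\ge T/2\}$ and $y\in\varDelta\mathbb Z\cap[1,\gamma-1]$. With $p_{t,y}$ the density of $X_t(y)$, define
\[
p:=\Av[p_{t,y}],\qquad q:=f'p .
\]
We estimate $p$ and $q$ separately and integrate their ratio. Fix an integer $n\ge\max(5,n_0)$, with $n_0=n_0(\beta)$ from Corollary \ref{cor:bias}, and define finitely many extrapolation weights by
\begin{equation}\label{eq:w}
\sum_kw_kz^k:=\prod_{j=1}^{n-4}\Big(\frac{z-2^j}{1-2^j}\Big)^n .
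\end{equation}
In view of \eqref{eq:key}, we estimate $\int gq$ by
\[
\hat Q(g,H):=\frac32\sum_kw_k(2^kH)^{-4}\Av\big[g(X_t(y))\big(D_{2^kH}(t,y)^2-2\big)\big].
\]
Each frequency band of $q$ receives its own spatial scale. Choose $h\in[h_*,2h_*]$ with $h^2\in\varDelta\mathbb N$, and fix
\[
\frac12<\vartheta<\frac{2\beta+1}{4\beta+1}.
\]
For $\omega\le1/h$, let $H_\omega$ be the smallest number of the form $2^kh$, $k\in\mathbb N_0$, with $H_\omega\ge h(h\omega)^{-\vartheta}$. Then $H_\omega\omega\le2$ and $H_\omega\le2h^{1-\vartheta}\to0$. For large $\gamma$, all differences in $\hat Q(g,H_\omega)$ therefore involve observed points only.

\begin{definition}
Let
\[
\hat q(x):=\sum_{\omega\le1/h}\hat Q\big(k_\omega(x-\cdot),H_\omega\big),\qquad\hat p(x):=\sum_{\omega\le1/h}\Av\big[k_\omega(x-X_t(y))\big].
\]
If $\min_I\hat p>0$, then $\hat f(x_0)$ is the projection of $\int_{x_*}^{x_0}\hat q/\hat p$ onto $[-2L,2L]$. Otherwise $\hat f(x_0):=0$.
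\end{definition}

\subsection{Main results}

\begin{theorem}\label{thm:upper}
Grant Assumptions \ref{ass:model} and \ref{ass:samp}. There are constants $C$ and $\gamma_0$, independent of $f$, $X_0$, $N$ and $\varDelta$, such that for all $\gamma\ge\gamma_0$ and $x_0\in I$
\[
\E\Big[\big(\hat f(x_0)-(f(x_0)-f(x_*))\big)^2\Big]^{1/2}\le C\Big(\gamma^{-\beta/(2\beta+1)}\vee(N\gamma)^{-\beta/(2\beta+5)}\Big).
\]
\end{theorem}

\begin{proof}
The choice of $h$ ensures $(\gamma h)^{-1}(1+(Nh^4)^{-1})\lesssim h^{2\beta}\sim\psi^2$.

\textbf{Step 1} (The denominator). Lemma \ref{lem:dens} gives $p\gtrsim1$ on $I$ and $\|k_\omega*p\|_\infty\lesssim\omega^{-\beta-7/4}$. Hence $p$ is bounded in $C^{\beta+1}$, $q$ is bounded in $C^{\beta-1}$, and the biases of $\hat p$ and $\hat p'$ are $O(h^\beta)$. With Proposition \ref{prop:var}(b) we obtain
\begin{equation}\label{eq:phat}
\E\|\hat p-p\|_{H^1(I)}^2\lesssim h^{2\beta}.
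\end{equation}

\textbf{Step 2} (The numerator). For $x\in I$ let $g_{\omega,x}(z):=\int_{x_*}^xk_\omega(x'-z)\dd x'$. If $\omega\ge2$, then $g_{\omega,x}(z)=\chi(\omega(x-z))-\chi(\omega(x_*-z))$ for a fixed Schwartz function $\chi$. The functions $g_{1,x}$ form a bounded set of Schwartz functions. In both cases $g_{\omega,x}\in\B_\omega$ and $\|g_{\omega,x}\|_1\lesssim1/\omega$. We decompose
\[
e(x):=\int_{x_*}^x(\hat q-q)=\sum_{\omega\le1/h}\Big(\hat Q(g_{\omega,x},H_\omega)-\int g_{\omega,x}q\Big)-\sum_{\omega>1/h}\int g_{\omega,x}q .
\]
The terms of the second sum are $O(\omega^{-\beta})$, since $q\in C^{\beta-1}$. For the first sum, Corollary \ref{cor:bias} and Proposition \ref{prop:var}(a) give
\begin{align*}
\Big|\E\hat Q(g_{\omega,x},H_\omega)-\int g_{\omega,x}q\Big|&\lesssim H_\omega^{2\beta+1/2}\omega^{\beta+1/2}\lesssim h^\beta(h\omega)^{\beta+1/2-\vartheta(2\beta+1/2)},\\
\Var\big(\hat Q(g_{\omega,x},H_\omega)\big)^{1/2}&\lesssim\frac{1+N^{-1/2}h^{-2}}{(\gamma\omega)^{1/2}H_\omega}\lesssim h^\beta(h\omega)^{\vartheta-1/2}.
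\end{align*}
Both exponents of $h\omega$ are positive by the choice of $\vartheta$. Summing the geometric series shows $\sup_{x\in I}\E[e(x)^2]\lesssim h^{2\beta}$.

\textbf{Step 3} (The ratio). Choose $\epsilon>0$ so small that $\hat p\gtrsim1$ on $I$ on the event $\{\|\hat p-p\|_{H^1(I)}\le\epsilon\}$. By \eqref{eq:phat}, the complement has probability $O(h^{2\beta})$, and there the error is at most $4L$. On the event itself, integration by parts gives
\[
\int_{x_*}^{x_0}\frac{\hat q}{\hat p}-\int_{x_*}^{x_0}f'=\frac{e(x_0)}{\hat p(x_0)}+\int_{x_*}^{x_0}\frac{e\,\hat p'}{\hat p^2}+\int_{x_*}^{x_0}\frac{f'(p-\hat p)}{\hat p}.
\]
This is bounded by a multiple of $|e(x_0)|+\|e\|_{L^2(I)}+\|\hat p-p\|_{L^2(I)}$. The projection does not increase the error, so Steps 1 and 2 finish the proof.
\end{proof}

The rate cannot be improved by knowing the initial condition or by observing continuously in space.

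\begin{theorem}\label{thm:lower}
Fix $\beta>1$, $L>0$ and $x_0\ne x_*$. There are $c>0$ and $\gamma_0$ such that for all $\gamma\ge\gamma_0$, $N\ge1$ and every $X_0$ as in Assumption \ref{ass:model}
\[
\inf_{\hat\theta}\ \sup_{f\in\Sigma(\beta,L),\,f(x_*)=0}\PP_f\big(|\hat\theta-f(x_0)|\ge c\psi\big)\ge\frac14 .
\]
The infimum is over all estimators based on $X_0$ and $(X_{t_i}(y):1\le i\le N,\ 0\le y\le\gamma)$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:lower}.
\end{proof}

Comparing the two terms in \eqref{eq:rate} gives the following consequence.

\begin{corollary}
Under Assumptions \ref{ass:model} and \ref{ass:samp}, the minimax rate from a single snapshot is $\gamma^{-\beta/(2\beta+5)}$. The rate $\gamma^{-\beta/(2\beta+1)}$ of continuous observation is attainable if and only if $N\gtrsim\gamma^{4/(2\beta+1)}$.
\end{corollary}

\begin{corollary}
Let $(f,X_0)$ and $(\tilde f,\tilde X_0)$ satisfy Assumption \ref{ass:model}. If the restrictions of $X_T$ and $\tilde X_T$ to some non-empty open interval have the same law, then $f-\tilde f$ is constant. If also $X_0=\tilde X_0$, then $f=\tilde f$.
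\end{corollary}
\begin{proof}
Lemma \ref{lem:limit} gives $f'p_{T,y}=\tilde f'p_{T,y}$ for $y$ in the interval, and $p_{T,y}>0$ by Lemma \ref{lem:dens}. Suppose that $\tilde f=f+c$ with $c>0$ and that $X_0=\tilde X_0$. Driving both equations by the same noise, the comparison principle gives $\tilde X_T-X_T\ge cTe^{-LT}$. This contradicts the equality of the laws.
\end{proof}

\begin{remark}[On the normalisation and the scope]
The pairs $f\equiv c$, $X_0\equiv-cT$ all produce the same law of $X_T$. Some normalisation is therefore necessary if $N=1$ and $X_0$ is unknown. If a zero $x_*$ of $f$ is known, as for the compactly supported reaction functions of \cite{AG}, then $\hat f(x_0)$ estimates $f(x_0)$ itself. We do not treat unbounded $f$, adaptation to $\beta$, or meshes coarser than $h_*^2$.
\end{remark}

\section{Controlling the bias and the spatial averages}\label{sec:tools}

Assumption \ref{ass:model} is in force throughout this section.

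\subsection{The marginal densities}

\begin{lemma}\label{lem:dens}
Let $T/4\le t\le T$, $y\in\R$ and $K:=\beta+7/4$. Let $\mu,\mu_1,\dots,\mu_m$ be signed measures of mass zero and let $q\ge0$.
\begin{enumerate}[(a)]
\item For $0\le s\le T$ and measurable $g\ge0$ we have
$\E[g(S_sX_t(y))\,|\ip{X_t}\mu|^q]\lesssim\|g\|_1|\mu|_*^q$.
\item The density $p_{t,y}$ exists, and on every compact interval it is bounded below by a positive constant which does not depend on $t,y,f,X_0$.
\item There is $M=M(\beta)$ with the following property. Let $\Phi\colon\R\times\R^m\to\R$ be smooth with $\partial_\zeta^\alpha\Phi(\cdot,\zeta)\in\B_\omega$ and $\|\partial_\zeta^\alpha\Phi(\cdot,\zeta)\|_1\le A(1+|\zeta|)^q$ for $|\alpha|\le M$. Then
\[
\big|\E\,\Phi\big(X_t(y),(\ip{X_t}{\mu_j})_{j\le m}\big)\big|\lesssim A\,\omega^{-K}\big(1+\max_j|\mu_j|_*\big)^{q+M}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
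See Appendix \ref{app:dens}.
\end{proof}

\subsection{The short-distance expansion}

We begin with the precise form of \eqref{eq:key}.

\begin{lemma}\label{lem:limit}
Let $g$ be smooth and bounded with bounded derivatives, $T/2\le t\le T$ and $y\in\R$. Then
\[
\lim_{H\to0}H^{-4}\,\E\big[g(X_t(y))(D_H(t,y)^2-2)\big]=\tfrac23\,\E\big[(gf')(X_t(y))\big].
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:limit}.
\end{proof}

For the higher-order terms we need a family of statistics which is stable under \eqref{eq:Ito}. Given $T/2\le t\le T$, $y\in\R$, $0\le a\le1$ and $0<h\le h_0$, define the rescaled profile
\[
Y^{h,a}(b):=X_{t-ah^4}(y+h^2b).
\]
For $g\in\B_\omega$ and $b=(b_0,\dots,b_m)\in\R^{m+1}$ let
\begin{equation}\label{eq:U}
U(h):=\E\bigg[g\big(Y^{h,a}(b_0)\big)\prod_{j=1}^m\frac{Y^{h,a}(b_j)-Y^{h,a}(b_0)}h\bigg].
\end{equation}
We do not compute the expansion of $U$, but show that it is removed by the operator
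\[
R_n:=\prod_{j=0}^n(\tau-2^j)^n,\qquad(\tau F)(h):=F(2h),
\]
which annihilates $h^j\log^ih$ for $0\le j\le n$ and $0\le i<n$.

\begin{proposition}\label{prop:exp}
For every $m\in\mathbb N_0$ and all sufficiently large $n$, depending only on $\beta$ and $m$, there are $h_1>0$ and $M'$ such that
\[
|R_nU(h)|\lesssim(1+|b|)^{M'}\|g\|_1\,h^{2\beta+9/2}\omega^{\beta+3/2},\qquad0<h\le h_1\wedge2/\omega,
\]
uniformly in $t,y,a,b,\omega$ and $g\in\B_\omega$.
\end{proposition}
\begin{proof}
See Subsection \ref{sub:proof}.
\end{proof}

\begin{corollary}\label{cor:bias}
There is $n_0=n_0(\beta)$ such that for each $n\ge\max(5,n_0)$, all $g\in\B_\omega$ and $H\le h_1\wedge2/\omega$
\[
\Big|\E\hat Q(g,H)-\int gq\Big|\lesssim\|g\|_1H^{2\beta+1/2}\omega^{\beta+3/2}.
\]
\end{corollary}
\begin{proof}
Fix $(t,y)$ and put $u(H):=\frac32H^{-4}\E[g(X_t(y))(D_H(t,y)^2-2)]$. By Lemma \ref{lem:limit}, the function
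\[
F(H):=\sum_kw_ku(2^kH)-\int gf'p_{t,y}
\]
tends to zero as $H\to0$, because $\sum_kw_k=1$. Now $H^4u(H)$ is a linear combination of functions of the form \eqref{eq:U} with $m\le2$. Moreover, $R_n(H^4u)$ is a non-zero multiple of $H^4\prod_{j=-4}^{n-4}(\tau-2^j)^nu$. Proposition \ref{prop:exp} and \eqref{eq:w} therefore give
\[
\Big|\prod_{j=-4}^0(\tau-2^j)^nF(H)\Big|\lesssim\|g\|_1H^{2\beta+1/2}\omega^{\beta+3/2}.
\]
If $0<\lambda\le1$ and $\tilde F(0+)=0$, then $\tilde F(H)=\sum_{i\ge1}\lambda^{i-1}[(\tau-\lambda)\tilde F](2^{-i}H)$. Hence the factors can be removed one at a time without affecting the bound. It remains to average over $(t,y)$.
\end{proof}

\subsection{Concentration due to spatial ergodicity}

\begin{proposition}\label{prop:var}
Grant also Assumption \ref{ass:samp}, and let $\gamma$ be large.
\begin{enumerate}[(a)]
\item Let $g=\chi(\omega(\cdot-x_1))$, where $x_1\in\R$ and $\chi$ ranges over a bounded set of Schwartz functions. If $\varDelta\le H^2$ and $H\omega\lesssim1$, then
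\[
\Var\Big(H^{-4}\Av\big[g(X_t(y))(D_H(t,y)^2-2)\big]\Big)\lesssim\frac1{\gamma\omega H^2}\Big(1+\frac1{NH^4}\Big).
\]
\item Uniformly in $x$, we have $\Var(\hat p(x))+\Var(\hat p'(x))\lesssim(\gamma h)^{-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:var}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exp}}\label{sub:proof}

In this subsection, implicit constants may grow polynomially in $|b|$ and in finitely many absolute moments of the measures involved. We use three properties of $R_n$. It annihilates polynomials of degree at most $n$. Its square divides $R_{2n}$. Finally, $R_n(h^kF)=h^kR'F$ for a multiple $R'$ of $R_{n-k}$. Further factors do not affect a bound by a power of $h$, so $n$ may be increased whenever necessary.

Set $U(h):=0$ for $h>h_0$. We say that $(E_\kappa)$ holds if for every $m$ there is an $n$ with
\[
|R_nU(h)|\lesssim\|g\|_1(h\omega)^\kappa\omega^{-K},\qquad h>0,
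\]
uniformly in $t,y,a,\omega$ and $g\in\B_\omega$. Lemma \ref{lem:dens}(c) gives $(E_0)$, and hence this bound for every $\kappa\ge0$ in the range $h\omega\gtrsim1$. We shall prove that, for $0\le\kappa<K+\beta$, property $(E_\kappa)$ implies
\begin{equation}\label{eq:step}
|R_nU(h)|\lesssim\|g\|_1h^{\kappa+3}\omega^{\kappa-\beta},\qquad h\le h_1\wedge2/\omega,
\end{equation}
for suitable $n$ and $h_1$. As $K\le\beta+3$, this yields $(E_{\kappa'})$ for all $0\le\kappa'\le\kappa+3$. After finitely many steps we reach $\kappa=2\beta+3/2<K+\beta$, for which \eqref{eq:step} is the assertion. From now on assume $(E_\kappa)$ with $0\le\kappa<K+\beta$.

\medskip\noindent\textbf{Step 1} (Multiplication by $f$). Let $\tilde g\in\B_\omega$. Unless $\omega/8<\omega'<8\omega$, only frequencies of $f$ above $(\omega\vee\omega')/4$ contribute to $k_{\omega'}*(\tilde gf)$. Thus $\|k_{\omega'}*(\tilde gf)\|_1\lesssim\|\tilde g\|_1\,c(\omega')$, where $c(\omega'):=1$ in that range and $c(\omega'):=(\omega\vee\omega')^{-\beta}$ outside it. Since $K\ge\beta$, we have
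\begin{equation}\label{eq:sum}
\sum_{\omega'}c(\omega')\,\omega'^{\,\kappa'-K}\lesssim\omega^{\kappa'-\beta},\qquad0\le\kappa'<K+\beta .
\end{equation}
Let $Y=Y^{r,a}$ with $r\le h_0$, let $\zeta_j=r^{-1}\ip Y{\mu_j}$, $0\le j\le m$, for measures of mass zero, and let $\Pi$ be a polynomial. The measures and $\Pi$ do not depend on $r$. Then
\begin{align}
\big|R_n\E[(\tilde gf)(Y(z))\,\Pi(\zeta)]\big|&\lesssim\|\tilde g\|_1\,r^\kappa\omega^{\kappa-\beta},\label{eq:mult1}\\
\big|\E[\tilde g(Y(z)+u\zeta_0)f(Y(z))\,\Pi(\zeta)]\big|&\lesssim\|\tilde g\|_1(1+u\omega)^M\omega^{-\beta},\qquad u\ge0,\label{eq:mult2}
\end{align}
with constants that grow polynomially in $|z|$. Here $R_n$ acts on $r$. For \eqref{eq:mult1}, write each $\zeta_j$ as an integral of increments based at $z$, apply $(E_\kappa)$ to each block $k_{\omega'}*(\tilde gf)$, and use \eqref{eq:sum}. For \eqref{eq:mult2}, apply Lemma \ref{lem:dens}(c) to the blocks in $x$ of $\tilde g(x+u\zeta_0)f(x)\Pi(\zeta)$. Translations preserve $\B_\omega$ and its norm, and each derivative in $\zeta$ costs at most a factor $1+u\omega$. Then use \eqref{eq:sum} with $\kappa'=0$.

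\medskip\noindent\textbf{Step 2} (Elementary terms). Put $g^{l,v}_r:=r^l(g*\varphi_{vr^2})^{(l)}$ for $l\in\mathbb N_0$ and $0\le v\le1$. An \emph{elementary term} is a function
\[
V(r)=\E\Big[g_r^{l,v}(\ip Y\pi)\,\ip{f(Y)}\mu\prod_{j=1}^mr^{-1}\ip Y{\mu_j}\Big],\qquad Y=Y^{r,a},\quad r\le h_0,
\]
extended by zero for $r>h_0$. Here $\pi$ is a probability measure, $\mu$ is a signed measure, the $\mu_j$ have mass zero, and none of them depends on $r$. We claim that for large $n$
\begin{equation}\label{eq:elem}
|R_nV(r)|\lesssim\|g\|_1r^\kappa\omega^{\kappa-\beta}\qquad\text{if }r\omega\lesssim1,\text{ and for all }r>0\text{ if }v\ge1/4 .
\end{equation}
By integration it suffices to treat $\mu=\delta_z$. Put $\zeta_0:=r^{-1}\ip Y{\pi-\delta_z}$, so that $\ip Y\pi=Y(z)+r\zeta_0$. By \eqref{eq:mult2} and \eqref{eq:Bern}, we have $|V(r)|\lesssim\|g\|_1\omega^{-\beta}$ if $r\omega\lesssim1$, and for all $r$ if $v\ge1/4$. This proves \eqref{eq:elem} whenever $r\omega\gtrsim1$. In particular, it covers the case where $R_n$ evaluates $V$ beyond $h_0$.

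In the remaining case take an independent $\mathcal N\sim N(0,1)$. Then $g_r^{l,v}(\ip Y\pi)$ is the mean over $\mathcal N$ of $r^lg^{(l)}(Y(z)+r(\zeta_0+\sqrt v\mathcal N))$. Expand this around $Y(z)$ with an integral remainder of order $J\ge\kappa$. The term of order $k<J$ contributes $r^{l+k}\E[(g^{(l+k)}f)(Y(z))\Pi(\zeta)]$ to $V(r)$, for some polynomial $\Pi$. By \eqref{eq:mult1}, its image under $R_n$ is $O((r\omega)^{l+k}\|g\|_1r^\kappa\omega^{\kappa-\beta})$. Conditionally on $\mathcal N$, the remainder is an integral of expressions \eqref{eq:mult2} with $u\le r$ and $\tilde g$ a translate of $r^{l+J}g^{(l+J)}$. It is therefore $O((r\omega)^{l+J}\|g\|_1\omega^{-\beta})$. This proves \eqref{eq:elem}.

\medskip\noindent\textbf{Step 3} (It\^o's formula and rescaling). Write $U(h)=\E\Psi(X_{t-ah^4})$, where $\Psi$ depends on $h$. Formula \eqref{eq:Ito} with $c=0$ gives
\begin{equation}\label{eq:Duh}
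U(h)=\E\Psi_{h_0^4-ah^4}(X_{t-h_0^4})+\int_{ah^4}^{h_0^4}\E\ip{\nabla\Psi_{\sigma-ah^4}(X_{t-\sigma})}{f(X_{t-\sigma})}\dd\sigma .
\end{equation}
We view the profile $X_{t-\sigma}$ at a scale $r$ with $\sigma=a'r^4$ and $a'\le1$. Put $Y=Y^{r,a'}$, $\varkappa:=h/r$ and $\bar s:=a'-a\varkappa^4$, and define
\[
\pi:=G_{\bar s}(\cdot-\varkappa^2b_0),\qquad\nu_j:=\varkappa^{-1}\big(G_{\bar s}(\cdot-\varkappa^2b_j)-\pi\big).
\]
Since $\Gamma_{r^4\bar s}(r^2\,\cdot)=r^2\Gamma_{\bar s}$, the Gaussian variables in Remark \ref{rmk:basic}(d) satisfy $\Var(\mathcal N_0)=r^2v$ with $v:=\Gamma_{\bar s}(0)$. For $i,j\ge1$ they have $\operatorname{Cov}(\mathcal N_0,\mathcal N_j)=rc_j$ and $\operatorname{Cov}(\mathcal N_i,\mathcal N_j)=c_{ij}$, where
\begin{gather*}
c_j=\frac{\Gamma_{\bar s}(\varkappa^2(b_j-b_0))-\Gamma_{\bar s}(0)}{\varkappa},\\
c_{ij}=\frac{\Gamma_{\bar s}(\varkappa^2(b_i-b_j))-\Gamma_{\bar s}(\varkappa^2(b_i-b_0))-\Gamma_{\bar s}(\varkappa^2(b_j-b_0))+\Gamma_{\bar s}(0)}{\varkappa^2}.
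\end{gather*}
Gaussian integration by parts yields
\begin{equation}\label{eq:Wick}
\Psi_{\sigma-ah^4}(X_{t-\sigma})=\sum_{l=0}^mg_r^{l,v}(\ip Y\pi)\,\Pi_l\big((r^{-1}\ip Y{\nu_j})_j,(c_j)_j,(c_{ij})_{ij}\big)
\end{equation}
with universal polynomials $\Pi_l$. Differentiating \eqref{eq:Wick} in the direction $f(Y)$ shows that the integrand in \eqref{eq:Duh} is $r^{-1}$ times a finite linear combination of elementary terms.

Next take $a'=1$ and $\varkappa\le1/2$, so that $\bar s\in[15/16,1]$ and $v\ge1/4$. We claim that $v,c_j,c_{ij},\pi,\nu_j$ are smooth in $\varkappa\in[0,1/2]$, \emph{including the endpoint $\varkappa=0$}. For the measures, smoothness is meant in $L^1$ with any polynomial weight. Indeed, the only non-smooth part of $\Gamma_{\bar s}$ in \eqref{eq:Gamma} is $|\cdot|/4$, and $|\varkappa^2d|=\varkappa^2|d|$. All numerators are therefore smooth in $\varkappa$ and vanish to second order at zero. Their derivatives grow polynomially in $|b|$. The derivatives of $\pi$ and $\nu_j$ have mass zero, and
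\[
\partial_\varkappa\,g_r^{l,v}(\ip Y\pi)=\tfrac12(\partial_\varkappa v)\,g_r^{l+2,v}(\ip Y\pi)+g_r^{l+1,v}(\ip Y\pi)\,r^{-1}\ip Y{\partial_\varkappa\pi}.
\]
Consequently, derivatives in $\varkappa$ at fixed $r$ again produce linear combinations of elementary terms with $v\ge1/4$, with bounds that are uniform in $\varkappa$.

\medskip\noindent\textbf{Step 4} (Conclusion). Fix an integer $J>\kappa+3$. We split \eqref{eq:Duh} into three parts.

For the first summand use \eqref{eq:Wick} with $r=h_0$ and $a'=1$. By Step 3 it is smooth in $h\in[0,h_0/2]$. By \eqref{eq:Bern} and Remark \ref{rmk:basic}(a), its $J$-th derivative is $O(\|g\|_1\omega^{-\beta})$. Taylor's formula bounds its image under $R_n$ by $O(h^J\|g\|_1\omega^{-\beta})$.

For $\sigma\le16h^4$ take $r=2h$. This part of the integral equals $(2h)^3\int_{a/16}^1V_{a'}(2h)\dd a'$, where the $V_{a'}$ are linear combinations of elementary terms with uniform bounds. By \eqref{eq:elem}, its image under $R_n$ satisfies \eqref{eq:step}.

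For $\sigma>16h^4$ take $r=\sigma^{1/4}$. This part equals
\[
U^{\mathrm{far}}(h)=\int_0^\infty\mathcal V(h/r,r)\frac{\mathrm dr}r,\qquad\mathcal V(\varkappa,r):=4r^3V(\varkappa,r),
\]
where $V(\varkappa,\cdot)$ is the combination of elementary terms from Step 3, set to zero for $\varkappa>1/2$ or $r>h_0$. Doubling $h$ has the same effect on the integral as doubling either argument of $\mathcal V$. Hence, with superscripts indicating the variable,
\[
R_n^2U^{\mathrm{far}}(h)=\int_0^\infty\big(R_n^{(\varkappa)}R_n^{(r)}\mathcal V\big)(h/r,r)\frac{\mathrm dr}r .
\]
Step 3 and \eqref{eq:elem} show $|\partial_\varkappa^jR_n^{(r)}\mathcal V|\lesssim\|g\|_1r^{\kappa+3}\omega^{\kappa-\beta}$ for $j\le J$, $\varkappa\le1/2$ and all $r>0$. It follows that
\[
\big|R_n^{(\varkappa)}R_n^{(r)}\mathcal V(\varkappa,r)\big|\lesssim\varkappa^J\mathbf 1_{\{\varkappa\le1/2\}}\|g\|_1r^{\kappa+3}\omega^{\kappa-\beta}.
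\]
For small $\varkappa$ this is Taylor's formula, and for $\varkappa$ bounded away from zero it holds term by term. Since $\int_{2h}^\infty(h/r)^Jr^{\kappa+2}\dd r\lesssim h^{\kappa+3}$, the third part also satisfies \eqref{eq:step}. \qed

\section{Extension: Small diffusivity on a bounded interval}\label{sec:ext}

Let $\Lambda$ be a bounded open interval containing $[0,1]$, and consider
\[
\mathrm dY_t=\nu\,\partial_y^2Y_t\dd t+f(Y_t)\dd t+\nu^{1/4}\dd W_t
\]
on $\Lambda$ with Dirichlet or Neumann boundary conditions. This is the main example of \cite{G}, where continuous observation gives the rate $\nu^{\beta/(4\beta+2)}$.

\begin{corollary}
Let $f\in\Sigma(\beta,L)$ with $\beta>1$, and let $Y_0\in C(\bar\Lambda)$ be bounded by $L$. Put $\gamma=\nu^{-1/2}$. Suppose that $Y_{t_i}$, $1\le i\le N$, is observed on a grid in $[0,1]$ with mesh at most $\nu^{1/2}h_*^2$. Then $\hat f(x_0)$, computed from the rescaled data, estimates $f(x_0)-f(x_*)$ with root mean squared error
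\[
O\big(\nu^{\beta/(4\beta+2)}\vee(\nu^{1/2}/N)^{\beta/(2\beta+5)}\big),\qquad\nu\to0 .
\]
\end{corollary}
\begin{proof}
By scaling \cite[Lemma A.2]{G}, $X^\Lambda_t(y):=Y_t(y/\gamma)$ solves \eqref{eq:SPDE} on $\gamma\Lambda$. Extend its noise and initial condition to $\R$ and let $X$ be the resulting solution on the line. Choose an interval $[-c\gamma,(1+c)\gamma]\subset\gamma\Lambda$ with $c>0$. There, $w=X^\Lambda-X$ solves $\partial_tw=\partial_y^2w+Vw$ with $|V|\le L$ and $w_0=0$. At the two endpoints, $\sup_{t\le T}|w_t|$ has bounded moments, because the drift and the initial condition are bounded and the stochastic convolutions satisfy Kolmogorov's criterion uniformly in $\gamma$. The Feynman--Kac formula gives $\|w_t(y)\|_{L^q(\PP)}\lesssim e^{-c'\gamma^2}$ for $y\in[0,\gamma]$.

Since $h\ge\gamma^{-1/(2\beta+1)}$, replacing $X$ by $X^\Lambda$ changes $\hat q(x)$, $\hat p(x)$ and $\hat p'(x)$ by at most a power of $\gamma$ times $e^{-c'\gamma^2}$ in $L^2(\PP)$. The conclusions of Steps 1 and 2 in the proof of Theorem \ref{thm:upper} thus remain valid, and Step 3 applies unchanged.
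\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

Put $h=h_*$ and choose $\chi\in C_c^\infty(\R)$ with $\chi^{(8)}(0)=1$. We compare $f=0$ with
\[
g:=\epsilon h^\beta\chi^{(8)}((\cdot-x_0)/h).
\]
For small $\epsilon$ and large $\gamma$ we have $g\in\Sigma(\beta,L)$, $g(x_*)=0$ and $g(x_0)=\epsilon\psi$. Let $Z$ and $X$ solve \eqref{eq:SPDE} with reaction functions $0$ and $g$, respectively, for the same noise and initial condition. We show that the Kullback--Leibler divergence of the data satisfies
\begin{equation}\label{eq:KL}
\mathrm{KL}\lesssim\epsilon^2\big(\gamma h^{2\beta+1}(1\wedge Nh^4)+h^{2\beta}\big)\lesssim\epsilon^2 .
\end{equation}
For small $\epsilon$, Pinsker's inequality then bounds the total variation distance by $1/2$, and the theorem follows with $c=\epsilon/2$ from the two-point method \cite[Theorem 2.2]{T}. The factor $\epsilon^2$ is suppressed below.

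\medskip\noindent\textbf{Step 1} (Averaging under the Gaussian law). Put $\mathsf e(s):=(1+s/h^4)^{-2}$. Moving eight derivatives onto the Gaussian kernel shows
\[
\|g_s\|_\infty\lesssim h^\beta\mathsf e(s),\qquad\|(g*\varphi_{\Gamma_s(0)/2})'\|_2\lesssim h^{\beta-1/2}\mathsf e(s).
\]
The sum of $S_sZ_v(z)$ and an independent $N(0,\Gamma_s(0)/2)$-variable is Gaussian with variance at least $\Gamma_v(0)/2$. Jensen's inequality therefore gives $\E[g_s'(S_sZ_v(z))^2]\lesssim h^{2\beta-1}\mathsf e(s)^2v^{-1/4}$. By \eqref{eq:Ito},
\[
g(Z_r(z))=g_r(S_rX_0(z))+\int_0^rg_{r-v}'(S_{r-v}Z_v(z))\ip{G_{r-v}(z-\cdot)}{\mathrm dW_v}.
\]
Let $w\ge0$ be a bounded deterministic weight on $[0,s]$ and $\mathcal I(v):=\int_v^sw(r)\mathsf e(r-v)\dd r$. The stochastic Fubini theorem, It\^o's isometry and Minkowski's inequality yield
\begin{equation}\label{eq:avg}
\E\Big|\int_0^sw(r)S_{s-r}g(Z_r)(y)\dd r\Big|^2\lesssim h^{2\beta}\mathcal I(0)^2+h^{2\beta-1}\int_0^s(s-v)^{-1/2}v^{-1/4}\mathcal I(v)^2\dd v .
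\end{equation}
For $w=1$ we have $\mathcal I\le h^4$, so the right-hand side is $O(h^{2\beta+7})$. Gronwall's inequality now gives $\E|X_s(y)-Z_s(y)|^2\lesssim h^{2\beta+7}$, and hence
\begin{equation}\label{eq:feedback}
\E|g(X_s(y))-g(Z_s(y))|^2\lesssim h^{2\beta+5}.
\end{equation}

\medskip\noindent\textbf{Step 2} (Shifting the drift in time). We construct an adapted field $u$ such that $\mathcal K_s:=\int_0^sS_{s-r}u_r\dd r$ satisfies
\begin{equation}\label{eq:control}
\mathcal K_{t_i}=X_{t_i}-Z_{t_i}\quad(1\le i\le N),\qquad\sup_y\int_0^T\E[u_s(y)^2]\dd s\lesssim h^{2\beta+1}(1\wedge Nh^4).
\end{equation}
If $Nh^4\ge T$, take $u=g(X)$ and use \eqref{eq:feedback} together with $\E[g(Z_s(y))^2]\lesssim h^{2\beta+1}s^{-1/4}$. Otherwise $t_i>h^4$ for all $i\ge1$. With $t_0=0$, define for $t_{i-1}<s<t_i$
\[
u_s:=g(X_s)-g(Z_s)+\bar u_s,\qquad\bar u_s:=\int_{t_{i-1}}^s\frac{S_{s-r}g(Z_r)}{t_i-r}\dd r .
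\]
Fubini's theorem gives
\begin{equation}\label{eq:Fub}
\int_{t_{i-1}}^sS_{s-r}\bar u_r\dd r=\int_{t_{i-1}}^s\frac{s-r}{t_i-r}S_{s-r}g(Z_r)\dd r .
\end{equation}
Taking $s=t_i$ proves the first part of \eqref{eq:control}. For the second, apply \eqref{eq:avg} with $w(r)=(t_i-r)^{-1}\mathbf 1_{\{r>t_{i-1}\}}$. Write $x=t_i-v$ and $x'=t_i-s$. Splitting the integral at $x/2$ shows
\[
\mathcal I(v)\le\int_{x'}^x\mathsf e(x-r)\frac{\mathrm dr}r\lesssim\Big(1\wedge\frac{h^4}x\Big)\Big(1+\log\frac x{x'}\Big).
\]
Since $\int_0^x(x-x')^{-1/2}(1+\log(x/x'))^2\dd x'\lesssim x^{1/2}$, we obtain
\[
\int_{t_{i-1}}^{t_i}\E[\bar u_s(y)^2]\dd s\lesssim\frac{h^{2\beta+8}}{t_i}+h^{2\beta-1}\int_0^{t_i}\frac{x^{1/2}(1\wedge h^4/x)^2}{(t_i-x)^{1/4}}\dd x\lesssim h^{2\beta+5}t_i^{-1/4}.
\]
Together with $\sum_it_i^{-1/4}\lesssim N$ and \eqref{eq:feedback}, this proves \eqref{eq:control}.

\medskip\noindent\textbf{Step 3} (Change of measure). In both cases $|\mathcal K|+|\partial_y\mathcal K|\lesssim h^\beta$, where in the second case we use \eqref{eq:Fub}. Let $\eta$ be a smooth cut-off which equals one on $[0,\gamma]$, vanishes outside $[-1,\gamma+1]$, and has derivatives bounded independently of $\gamma$. Then
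\[
\eta\mathcal K_s=\int_0^sS_{s-r}\tilde u_r\dd r,\qquad\tilde u:=\eta u-2\eta'\partial_y\mathcal K-\eta''\mathcal K .
\]
The field $\tilde u$ is adapted. It is compactly supported and has at most logarithmic singularities in time, so $\int_0^T\|\tilde u_s\|_2^2\dd s$ is bounded by a deterministic constant. By Girsanov's theorem, $W+\int_0^\cdot\tilde u_s\dd s$ is a cylindrical Wiener process under a measure $\mathrm Q$ with $\mathrm{KL}(\PP\|\mathrm Q)=\frac12\E\int_0^T\|\tilde u_s\|_2^2\dd s$. Under $\mathrm Q$, the field $Z+\eta\mathcal K$ solves \eqref{eq:SPDE} with $f=0$. Under $\PP$, it agrees with $X$ at all observed points. The data processing inequality and \eqref{eq:control} give \eqref{eq:KL}. \qed

\section{Further results for Section \ref{sec:tools}}

\subsection{Proof of Lemma \ref{lem:dens}}\label{app:dens}

\textbf{Step 1} (A shift of the noise). Fix $0<\lambda\le h_0$, and let $\tilde f$ be either $f$ or a smoothed version of it with $\|\tilde f'\|_\infty\lesssim1$. Let $\tilde X$ solve \eqref{eq:SPDE} with $f$ replaced by $\tilde f$ on $[t-\lambda^4,t]$. The function
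\[
\mathsf k:=2^{-1/2}\lambda^{-3}\mathbf 1_{[t-\lambda^4,t]\times[y-\lambda^2,y+\lambda^2]}
\]
has unit norm in $L^2$. The white noise is thus the sum of $\Theta\mathsf k$, with $\Theta\sim N(0,1)$, and an independent remainder. Freeze the remainder and let $\tilde X^\theta$ be the pathwise solution with $\Theta$ replaced by $\theta\in\R$. The derivative $\eta=\partial_\theta\tilde X^\theta$ vanishes up to time $t-\lambda^4$ and afterwards solves
\[
\partial_v\eta=\partial_y^2\eta+\tilde f'(\tilde X^\theta)\eta+\mathsf k .
\]
By the comparison principle, $\eta_v$ lies between two positive multiples of $\int_0^vS_{v-v'}\mathsf k_{v'}\dd v'$. Using also $[S_su]_{1/2}\lesssim s^{-1/4}\|u\|_\infty$, we find
\begin{equation}\label{eq:eta}
0\le\eta\lesssim\lambda,\qquad\eta_t(y)\gtrsim\lambda,\qquad[\eta_t]_{1/2}\lesssim1 .
\end{equation}
In particular $|\ip{\tilde X_t^\theta-\tilde X_t^{\theta'}}\mu|\lesssim|\theta-\theta'||\mu|_*$. Taking $\theta'=\Theta$, we see that the moment bounds of Remark \ref{rmk:basic}(a) carry over to the solution with $\theta=0$.

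\medskip\noindent\textbf{Step 2} (Parts (a) and (b)). Take $\lambda=h_0$ and $\tilde f=f$. For $s\le T$, the map $x(\theta):=S_sX_t^\theta(y)$ has a derivative bounded above and below by positive constants. Substituting $x$ for $\theta$ gives
\[
\int g(x(\theta))|\ip{X_t^\theta}\mu|^q\varphi_1(\theta)\dd\theta\lesssim\|g\|_1\big(|\ip{X_t^\theta}\mu|_{\theta=0}+|\mu|_*\big)^q,
\]
and taking expectations proves (a). For $s=0$, the same substitution shows $p_{t,y}(x)\gtrsim\E\,\varphi_1(C|x-x(0)|)$. Jensen's inequality and $\E[x(0)^2]\lesssim1$ prove (b).

\medskip\noindent\textbf{Step 3} (Part (c)). For bounded $\omega$ the claim follows from \eqref{eq:Bern}. Otherwise put $\epsilon:=1/(4\beta+16)$, $\lambda:=\omega^{-1+\epsilon}$ and $\tilde f:=f*\lambda^{-1}k_1(\cdot/\lambda)$. Then $\|f-\tilde f\|_\infty\lesssim\lambda^\beta$ and $\|\tilde f^{(j)}\|_\infty\lesssim\lambda^{1-j}$ for $j\ge1$. We suppress the polynomial dependence on $\max_j|\mu_j|_*$. Gronwall's inequality gives $\|X_t-\tilde X_t\|_\infty\lesssim\lambda^{\beta+4}$ and $[X_t-\tilde X_t]_{1/2}\lesssim\lambda^{\beta+3}$. By \eqref{eq:Bern}, replacing $X$ by $\tilde X$ changes the expectation by at most a multiple of
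\[
A\omega(\omega\lambda^{\beta+4}+\lambda^{\beta+3})\lesssim A\omega^{-K}.
\]
Let $x(\theta):=\tilde X_t^\theta(y)$ and $\zeta(\theta):=(\ip{\tilde X_t^\theta}{\mu_j})_j$. For $j\ge2$, the derivative $\partial_\theta^j\tilde X^\theta$ solves the same linear equation as $\eta$, with $\mathsf k$ replaced by a sum of terms $\tilde f^{(l)}(\tilde X^\theta)\prod_{i\le l}\partial_\theta^{j_i}\tilde X^\theta$, $l\ge2$. By induction these terms are $O(\lambda)$. Together with \eqref{eq:eta}, this gives
\[
x'\gtrsim\lambda,\qquad|x^{(j)}|\lesssim\lambda,\qquad|\zeta^{(j)}|\lesssim1,\qquad j\ge1 .
\]
Write $\Phi=\partial_x^M\Phi_M$, where $|\partial_\zeta^\alpha\Phi_M|\lesssim A\omega^{1-M}(1+|\zeta|)^q$ by \eqref{eq:Bern}. Along the curve $(x(\theta),\zeta(\theta))$ we have $\partial_x=(x')^{-1}(\frac{\mathrm d}{\mathrm d\theta}-\zeta'\cdot\nabla_\zeta)$. Each integration by parts against $\varphi_1(\theta)\dd\theta$ therefore costs a factor $\lambda^{-1}$ and one power of $1+|\theta|$. After $M$ of them, the expectation is bounded by a multiple of $A\omega(\omega\lambda)^{-M}=A\omega^{1-\epsilon M}$. Choose $M\ge(K+1)/\epsilon$. \qed

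\subsection{Proof of Lemma \ref{lem:limit}}\label{app:limit}

\textbf{Step 1} (It\^o's formula for third differences). Let $\xi:=\delta_2-2\delta_1+2\delta_{-1}-\delta_{-2}$, and let $\xi^H$ be $H^{-1}$ times its image under $b\mapsto y+H^2b$. Then $D_H(t,y)=\ip{X_t}{\xi^H}$. As $\xi$ annihilates polynomials of degree at most two, scaling and Taylor's formula give, with $\epsilon_s:=(1+s/H^4)^{-5/4}$,
\begin{equation}\label{eq:xi}
\int|z-y|^{1/2}|S_s\xi^H(z)|\dd z+H\|S_s\xi^H\|_1\lesssim\epsilon_s,\qquad\varsigma_s:=\int_s^\infty\|S_v\xi^H\|_2^2\dd v\lesssim\epsilon_s^2 .
\end{equation}
The quantity $\varsigma_s$ depends only on $s/H^4$. By Plancherel's theorem,
\begin{equation}\label{eq:const}
\varsigma_0=-\frac14\iint|b-b'|\,\xi(\mathrm db)\xi(\mathrm db')=2,\qquad\int_0^\infty\varsigma_s\dd s=\frac{H^4}{48}\iint|b-b'|^3\xi(\mathrm db)\xi(\mathrm db')=\frac{H^4}3 .
\end{equation}
We apply Remark \ref{rmk:basic}(d) to $\Psi(u)=g(u(y))(\ip u{\xi^H}^2-2)$. The two Gaussian variables are independent because $\xi$ is odd. With
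\[
\bar X:=S_sX_{t-s}(y)+cs,\quad D:=\ip{X_{t-s}}{S_s\xi^H},\quad D^f:=\ip{f(X_{t-s})}{S_s\xi^H},\quad A:=S_sf(X_{t-s})(y)-c,
\]
we obtain $\Psi_s(X_{t-s})=g_s(\bar X)(D^2-\varsigma_s)$ and
\begin{align}
\nabla\Psi_s(X_{t-s})&=2g_s(\bar X)D\,S_s\xi^H+g_s'(\bar X)(D^2-\varsigma_s)\,G_s(\cdot-y),\label{eq:grad}\\
F_s:=\ip{\nabla\Psi_s(X_{t-s})}{f(X_{t-s})-c}&=2g_s(\bar X)DD^f+g_s'(\bar X)(D^2-\varsigma_s)A .\label{eq:F}
\end{align}
For $s\le T/4$, both $D$ and $D^f$ are $O(\epsilon_s)$ in every $L^q(\PP)$, by \eqref{eq:xi} and Remark \ref{rmk:basic}(a).

\medskip\noindent\textbf{Step 2} (The limit). Taking $c=0$ and $s=T/4$ in \eqref{eq:Ito}, we get
\[
H^{-4}\E\Psi(X_t)=O(H^6)+\int_0^{T/(4H^4)}\E[F_{aH^4}]\dd a,\qquad|\E F_{aH^4}|\le C_g(1+a)^{-5/2}.
\]
Fix $a$ and let $H\to0$ with $s=aH^4$. By continuity in $L^q(\PP)$, we may replace $g_s(\bar X)$, $g_s'(\bar X)$ and $A$ by the values of $g$, $g'$ and $f$ at $X_{t-H^2}(y)$. Since $f'$ is H\"older continuous, $D^f-f'(X_{t-H^2}(y))D\to0$ in $L^q(\PP)$. The mild formulation started at time $t-H^2$ and \eqref{eq:xi} show
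\[
D=\int_{t-H^2}^{t-s}\ip{S_{t-v}\xi^H}{\mathrm dW_v}+o(1)\qquad\text{in }L^q(\PP).
\]
The stochastic integral is independent of $X_{t-H^2}$ and has variance $\varsigma_s-o(1)$. Hence $\E F_s\to2\varsigma_s\E[(gf')(X_t(y))]$, where $\varsigma_s$ depends only on $a$. Dominated convergence and \eqref{eq:const} finish the proof. \qed

\subsection{Proof of Proposition \ref{prop:var}}\label{app:var}

\textbf{Step 1} (A Poincar\'e bound). Let $\varrho$ be the uniform distribution on $\varDelta\mathbb Z\cap[1,\gamma-1]$. Then
\begin{equation}\label{eq:rho}
\|G_s*\varrho\|_2^2\le\|G_s*\varrho\|_\infty\lesssim\gamma^{-1}(1+\varDelta s^{-1/2}).
\end{equation}
Let $F^y$ be functionals of one profile $X_u$ whose gradients satisfy $\|\nabla F^y(z)\|_{L^2(\PP)}\le B\,m(z-y)$, where $m\ge0$ and $\|m\|_1\lesssim1$. The Gaussian Poincar\'e inequality $\Var(F)\le\E\|\mathcal DF\|_{L^2}^2$ and Remark \ref{rmk:basic}(b) give
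\begin{equation}\label{eq:Poinc}
\Var\Big(\int F^y\varrho(\mathrm dy)\Big)\lesssim B^2\int_0^u\|G_v*m*\varrho\|_2^2\dd v\lesssim B^2/\gamma .
\end{equation}

\medskip\noindent\textbf{Step 2} (Gradient bounds for part (a)). We use the notation of Appendix \ref{app:limit} with $c=f(x_1)$ and $s\le T/4$. Put $\rho:=1/\omega$ and $r:=s^{1/4}$. Young's inequality gives, for $k\le2$,
\[
\|g_s^{(k)}\|_2\lesssim\rho^{1/2}(\rho+r)^{-k},\qquad\|(\cdot-x_1)g_s^{(k)}\|_2\lesssim\rho^{1/2}(\rho+r)^{1-k}.
\]
The choice of $c$ ensures
\[
|A|\lesssim|\bar X-x_1|+s+\iint G_s(y-z)G_s(y-z')|X_{t-s}(z)-X_{t-s}(z')|\dd z\dd z' .
\]
Lemma \ref{lem:dens}(a) bounds all moments of increments under the weights $g_s^{(k)}(\bar X)^2$ and $(\bar X-x_1)^2g_s^{(k)}(\bar X)^2$. Let $\Xi$ be any of $D$, $D^f$, $DD^f$ and $D^2-\varsigma_s$. Then \eqref{eq:xi} and the inequalities of H\"older and Minkowski yield
\begin{equation}\label{eq:weighted}
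\|g_s^{(k)}(\bar X)\,\Xi\|_{L^2(\PP)}\lesssim\rho^{1/2-k}\epsilon_s\quad(k=0,1),\qquad\|g_s^{(k)}(\bar X)\,\Xi A\|_{L^2(\PP)}\lesssim\rho^{3/2-k}\epsilon_s\quad(k=1,2).
\end{equation}
Let $m_s:=\sum_{|j|\le2}G_s(\cdot-jH^2)$. The gradients of $\bar X$ and $A$ are $O(m_s(\cdot-y))$, and those of $D$ and $D^f$ are $O(H^{-1}m_s(\cdot-y))$. Apply the product rule to \eqref{eq:F}, and use \eqref{eq:grad}, \eqref{eq:weighted} and $H\lesssim\rho$. This shows
\begin{equation}\label{eq:gradbound}
\|\nabla\Psi_s(X_{t-s})(z)\|_{L^2(\PP)}+\|\nabla F_s(z)\|_{L^2(\PP)}\lesssim\rho^{1/2}H^{-1}\epsilon_s\,m_s(z-y).
\end{equation}

\medskip\noindent\textbf{Step 3} (Conclusion of part (a)). Apply \eqref{eq:Ito} with $s=T/4$ at each $(t,y)$ and average. By \eqref{eq:Poinc} and \eqref{eq:gradbound}, the initial term and the drift term have standard deviation at most a multiple of
\[
(\rho/\gamma)^{1/2}H^{-1}\Big(\epsilon_{T/4}+\int_0^\infty\epsilon_s\dd s\Big)\lesssim(\rho/\gamma)^{1/2}H^3 .
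\]
For the martingale term put $\mathsf j(a):=(1+a)^{-5/4}(1+a^{-1/4})\mathbf 1_{\{a>0\}}$. On $(0,\infty)$ this function is decreasing, integrable and square-integrable. Hence $\int\mathsf j(a)\mathsf j(a+d)\dd a\lesssim(1+|d|)^{-5/4}$. By It\^o's isometry, \eqref{eq:rho}, \eqref{eq:gradbound} and $\varDelta\le H^2$, the variance of the martingale term is at most a multiple of
\[
\frac\rho{\gamma H^2}\int\Big(\frac1N\sum_{i=1}^N\mathsf j\Big(\frac{t_i-v}{H^4}\Big)\Big)^2\dd v\lesssim\frac{\rho H^2}{\gamma N}\sum_{l\ge0}\Big(1+\frac{lT}{NH^4}\Big)^{-5/4}\lesssim\frac{\rho H^2}\gamma\Big(\frac1N+H^4\Big).
\]
Multiplying the variances by $H^{-8}$ proves (a).

\medskip\noindent\textbf{Step 4} (Part (b)). Take $\Psi(u)=g(u(y))$ and $c=0$, where $g=\sum_{\omega\le1/h}k_\omega^{(j)}(x-\cdot)$ with $j\in\{0,1\}$. For $s\le T/4$ we have $\|g_s^{(k)}\|_2\lesssim(h+s^{1/4})^{-k-3/2}$. Now $\nabla\Psi_s=g_s'(\bar X)G_s(\cdot-y)$, and the drift is $g_s'(\bar X)A$ with $A$ bounded. By Lemma \ref{lem:dens}(a) and \eqref{eq:Poinc}, the initial term and the drift term have standard deviation at most a multiple of
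\[
\gamma^{-1/2}\Big(1+\int_0^{T/4}s^{-7/8}\dd s\Big)\lesssim\gamma^{-1/2}.
\]
By \eqref{eq:rho} and $\varDelta\le h^2$, the martingale term of each snapshot has variance at most a multiple of
\[
\gamma^{-1}\int_0^\infty(h+s^{1/4})^{-5}(1+h^2s^{-1/2})\dd s\lesssim(\gamma h)^{-1}.
\]
Averaging over the snapshots preserves these bounds. \qed

\begin{thebibliography}{99}\small
\bibitem{AG} R.~Altmeyer and S.~Gaudlitz. Nonparametric Bayesian inference for stochastic reaction-diffusion equations. arXiv:2507.06857, 2025.
\bibitem{BCD} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. \emph{Fourier Analysis and Nonlinear Partial Differential Equations}. Springer, 2011.
\bibitem{FP} N.~Fournier and J.~Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16, 2010.
\bibitem{Fu} T.~Funaki. Random motion of strings and related stochastic evolution equations. \emph{Nagoya Math. J.} 89, 1983.
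\bibitem{G} S.~Gaudlitz. Non-parametric estimation of the reaction term in semi-linear SPDEs with spatial ergodicity. arXiv:2307.05457, 2023.
\bibitem{GR} S.~Gaudlitz and M.~Rei\ss. Estimation for the reaction term in semi-linear SPDEs under small diffusivity. \emph{Bernoulli} 29, 2023.
\bibitem{GHR} E.~Gobet, M.~Hoffmann and M.~Rei\ss. Nonparametric estimation of scalar diffusions based on low frequency data. \emph{Ann. Statist.} 32, 2004.
\bibitem{HT} F.~Hildebrandt and M.~Trabs. Nonparametric calibration for stochastic reaction-diffusion equations based on discrete observations. \emph{Stochastic Process. Appl.} 162, 2023.
\bibitem{MRS} J.~C.~Mattingly, M.~Romito and L.~Su. The Gaussian structure of the singular stochastic Burgers equation. arXiv:2104.07492, 2021.
\bibitem{N} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.
\bibitem{NQ} D.~Nualart and L.~Quer-Sardanyons. Gaussian density estimates for solutions to quasi-linear stochastic partial differential equations. \emph{Stochastic Process. Appl.} 119, 2009.
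\bibitem{PT} J.~Posp\'{\i}\v{s}il and R.~Tribe. Parameter estimates and exact variations for stochastic heat equations driven by space-time white noise. \emph{Stoch. Anal. Appl.} 25, 2007.
\bibitem{R} M.~Romito. A simple method for the existence of a density for stochastic evolutions with rough coefficients. \emph{Electron. J. Probab.} 23, 2018.
\bibitem{S} P.~Schlicke. Identifiability of a linear dynamical reaction-diffusion system with directed interactions from the second-order statistics of a single snapshot. arXiv:2610.07341, 2026.
\bibitem{T} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{W} K.~G.~Wilson. Non-Lagrangian models of current algebra. \emph{Phys. Rev.} 179, 1969.
\end{thebibliography}

\end{document}
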